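\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\Q}{\mathbb{Q}} \nc{\R}{\mathbb{R}} \nc{\Z}{\mathbb{Z}}
\nc{\PP}{\mathbb{P}} \nc{\FM}{\mathfrak{M}}
\nc{\CC}{\mathcal{C}} \nc{\D}{\mathcal{D}} \nc{\CF}{\mathcal{F}}
\nc{\CH}{\mathcal{H}} \nc{\CO}{\mathcal{O}} \nc{\CR}{\mathcal{R}}
\nc{\CT}{\mathcal{T}} \nc{\CW}{\mathcal{W}}
\nc{\bu}{\mathbf{u}} \nc{\bv}{\mathbf{v}} \nc{\bw}{\mathbf{w}} \nc{\bq}{\mathbf{q}}
\nc{\bC}{\mathbf{C}} \nc{\oY}{\overline{Y}} \nc{\oS}{\overline{S}}
\nc{\Hom}{\operatorname{Hom}} \nc{\End}{\operatorname{End}}
\nc{\pf}{{\sl Proof:} } \nc{\epf}{\qed\medskip}

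\title[Quiver varieties for finite subgroups of $GL(2)$]
{Quiver varieties and Hilbert schemes\\ for finite subgroups of $GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite subgroup $\Gamma\subset SL(\C^2)$, Kuznetsov identified the
Hilbert scheme $X_\Gamma^{[n]}$ of the minimal resolution of $\C^2/\Gamma$
with a quiver variety of the McKay graph. We prove this for every finite
subgroup of $GL(\C^2)$ and find the exact chamber of stability parameters.
We also realize as quiver varieties the moduli spaces of framed torsion free
sheaves of any rank on any resolution given by stable $\Gamma$-constellations.
Finally, we show that for $n\ge2$ the variety $X_\Gamma^{[n]}$ is diffeomorphic
to the $\Gamma$-equivariant Hilbert scheme if and only if $\C^2/\Gamma$ is
Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite group of linear transformations of $X=\C^2$, and let
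$X_\Gamma$ be the minimal resolution of $X/\Gamma$. When $\Gamma\subset SL(X)$,
sheaves on $X_\Gamma$ can be studied by linear algebra, through the quiver
varieties $\FM_\zeta(\bv,\bw)$ of the McKay graph. This goes back to the
description of instantons by Kronheimer and Nakajima \cite{KN}. Let $\bv^0$ and
$\bw^0$ be the dimension vectors of the regular and of the trivial
representation. The main theorem of Kuznetsov's paper \cite{Ku}, also known to
Nakajima, says that for $\Gamma\subset SL(X)$
\begin{equation}\label{kuz}
\FM_\zeta(n\bv^0,\bw^0)\cong X_\Gamma^{[n]}
\quad\text{if}\quad \zeta^k>n\,\zeta(\bv^0)>0\ \text{ for all }k\ne0.
\end{equation}
Here $\zeta$ is the stability parameter. The complex parameter is zero
throughout this note.

Since then, Nakajima \cite{N2} has extended \eqref{kuz} to framed torsion free
sheaves of any rank. Bellamy and Craw \cite{BC} have computed the chamber
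decomposition, which allows one to replace $n$ by $n-1$ in the inequalities.
Parameters on the walls give Hilbert schemes of $X/\Gamma$ and of its partial
resolutions, see \cite{CGGS,CY,CW,BW}. All these results assume that
$\Gamma\subset SL(X)$. For other groups, the case of one point is the subject
of the work of Ishii \cite{I1,I2}. The closest results known to us for several
points concern the total spaces of $\CO_{\PP^1}(-m)$ and use other quivers, see
\cite{BBLR,BLR,NY}.

The purpose of this note is to remove the assumption on $\Gamma$. The
equivariant ADHM equations define schemes $\FM_\zeta(\bv,\bw)$ for every finite
$\Gamma\subset GL(X)$, with reflections allowed. The surface $X_\Gamma$ is
still the moduli space of $\Gamma$-clusters; let $\CR$ be its tautological
bundle. Define a cone $\bC(n)$ by the conditions
\begin{itemize}
\item[(a)] $\zeta>0$ on the nonzero submodules of $\Gamma$-clusters;
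\item[(b)] $\zeta<0$ on the nonzero quotient modules of
$H^1(C,\CR\otimes\CO_C(-n))$, for each irreducible exceptional curve
$C\subset X_\Gamma$.
\end{itemize}
Our first result (Theorem~\ref{hilb}) is an isomorphism of schemes
$$
\FM_\zeta(n\bv^0,\bw^0)\cong X_\Gamma^{[n]}
\qquad\text{for all finite $\Gamma\subset GL(X)$ and all $\zeta\in\bC(n)$.}
$$
The cone $\bC(n)$ always contains the cone of \eqref{kuz}. It is the exact
chamber: outside it the tautological family on $X_\Gamma^{[n]}$ is no longer
stable.

The second result (Theorem~\ref{sheaves}) treats higher rank and nonminimal
resolutions. Let $Y_\theta$ be the moduli space of $\theta$-stable
$\Gamma$-constellations for a generic $\theta$. For groups without reflections
these are all the resolutions of $X/\Gamma$ with nonpositive discrepancies
\cite{I2}. Let $\CF_\theta(\bv,\bw)$ be the moduli functor of framed torsion
free sheaves on the orbifold compactification of $Y_\theta$. We define a linear
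map $\kappa$ and prove that, for $\zeta$ adjacent to $\theta$,
$$
\CF_\theta(\bv,\bw)\cong
\begin{cases}
\FM_\zeta(\bv,\bw), & \text{if $\kappa(\bv,\bw)=0$,}\\
\varnothing, & \text{otherwise.}
\end{cases}
$$
Thus every nonempty moduli space of this kind is a quiver variety, and in
particular so is every Hilbert scheme $Y_\theta^{[n]}$. For
$\Gamma\subset SL(X)$ the map $\kappa$ is zero, and we recover the description
of \cite{N2}.

The proof of \eqref{kuz} in \cite{Ku} relies on the quiver variety being
smooth, connected and symplectic. For general $\Gamma$ quiver varieties can be
singular and reducible, even for generic $\zeta$ (Remark~\ref{bad}), and the
McKay functor is only fully faithful. We use its left adjoint to map an
arbitrary semistable representation to one that comes from a sheaf. Stability
then forces this map to be an isomorphism.

Section~2 contains the definition of quiver varieties and their description by
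monads. In section~3 we use the McKay correspondence to pass between
representations and sheaves. The two theorems are proved in section~4, which
ends with a version for arbitrary resolutions of rational surface
singularities. In section~5 we turn to the corollary drawn in \cite{Ku}, that
$X_\Gamma^{[n]}$ is diffeomorphic to the equivariant Hilbert scheme
$X^{\Gamma[n]}$. We determine exactly when it holds: for $n\ge2$,
$$
X^{\Gamma[n]}\text{ is diffeomorphic to }X_\Gamma^{[n]}
\iff X/\Gamma\text{ is Gorenstein.}
$$

\section{Quiver varieties and monads}

\subsection*{Definition}

Fix a finite subgroup $\Gamma\subset GL(X)$. It is called {\em small} if it
contains no reflections. Let $R_0,\dots,R_{d-1}$ be the irreducible
$\Gamma$-spaces, with $R_0$ trivial. The dimension vector of a $\Gamma$-space
$V$ is its class $\bv\in K_0(\Gamma)=\Z^d$. For $\zeta\in\R^d$ we put
$\zeta(V)=\zeta(\bv)=\sum\zeta^k\bv_k$. Let $L=\langle x,y\rangle$ be the space
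of linear functions on $X$ and let $\Lambda=\Lambda^2L$. All maps between
objects with a $\Gamma$-action are assumed equivariant. By a {\em module} we
mean a finite dimensional $\Gamma$-equivariant $\C[X]$-module.

A {\em representation} $\rho=(V,W,B,i,j)$ of dimension $(\bv,\bw)$ consists of
$\Gamma$-spaces $V$, $W$ with these dimension vectors and of maps
$$
B:L\otimes V\to V,\qquad i:W\to V,\qquad j:\Lambda\otimes V\to W
$$
such that, after trivializing $\Lambda$ by $x\wedge y$,
\begin{equation}\label{adhm}
[B_x,B_y]+ij=0.
\end{equation}
Representations form an abelian category, and those with $W=0$ are the modules.
A {\em submodule} or a {\em quotient module} of $\rho$ is a subobject or a
quotient object with $W=0$. A morphism is {\em framed} if it is the identity
on~$W$.

\subsection*{Stability}

Let $W\ne0$. We call $\rho$ {\em $\zeta$-semistable} if $\zeta\ge0$ on its
submodules and $\zeta\le0$ on its quotient modules. It is {\em $\zeta$-stable}
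if the inequalities are strict for nonzero modules. This is King's stability
\cite{Ki} for the McKay quiver with one extra vertex, as in \cite{CB,Ku}.

The {\em quiver variety} $\FM_\zeta(\bv,\bw)$ is the corresponding GIT quotient
of the scheme \eqref{adhm} by $GL(V)^\Gamma$. We keep its natural scheme
structure. If all semistable representations are stable, it is the fine moduli
space of stable representations up to framed isomorphism. For
$\Gamma\subset SL(X)$ it is the variety $\FM_{(0,\zeta)}(\bv,\bw)$
of~\cite{Ku}.

\begin{lemma}\label{schur}
Let $\rho$ be $\zeta$-semistable and let $\rho'$ be $\zeta$-stable of the same
dimension. Then any framed morphism $\rho\to\rho'$ is an isomorphism.
\end{lemma}
\pf
The kernel $N$ and the cokernel $Q$ are modules with the same dimension vector.
If they are nonzero, then $0\le\zeta(N)=\zeta(Q)<0$.
\epf

\subsection*{Monads}

Let $\PP^2\supset X$ have coordinates $x,y,z$, where $z$ is $\Gamma$-invariant,
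and let $\ell=\{z=0\}$. To a representation $\rho$ we attach the complex
$\CC(\rho)$, placed in degrees $-1,0,1$:
$$
\Lambda\otimes V\otimes\CO(-1)\xrightarrow{\ a\ }
(L\otimes V\oplus W)\otimes\CO\xrightarrow{\ b\ }V\otimes\CO(1),
$$
\begin{align*}
a(v)&=x\otimes(y-zB_y)v-y\otimes(x-zB_x)v+z\,j(v),\\
b(u\otimes v+w)&=(u-zB_u)v+z\,i(w).
\end{align*}
Its restriction to $\ell$ is quasi-isomorphic to $W\otimes\CO_\ell$. For a
module $N$, viewed as a sheaf on $X$, we have $\CC(N)\cong N[-1]$. Restrictions
of complexes are always derived.

The next statement is the equivariant form of a theorem of Drinfeld, see
\cite[\S5]{BFG} and \cite[Ch.~2]{N1}. We recall the argument, since we need
noninvertible morphisms as well.

\begin{proposition}\label{monad}
The functor $\CC$ from representations to $\D^b_\Gamma(\PP^2)$ is fully
faithful. Let $I$ be a complex with an isomorphism
$I|_\ell\cong W\otimes\CO_\ell$, such that $\CH^0(I)$ is torsion free and
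$\CH^s(I)=0$ for $s\ne0,1$. Then $I\cong\CC(\rho)$, compatibly with this
isomorphism, for a representation with $V=H^1(\PP^2,I(-1))$. The same holds in
families.
\end{proposition}
\pf
There are no higher Ext's between $\CO(-1)$, $\CO$, $\CO(1)$, and no homotopies
between our complexes. So a morphism $\CC(\rho)\to\CC(\rho')$ is a chain map.
The coefficients of $x,y$ show that it is induced by maps $V\to V'$ and
$W\to W'$. The coefficients of $z$ show that these commute with $B,i,j$.

The complex $I$ is a vector bundle near $\ell$, so $\CH^1(I)$ has finite
length. The twists of $\CH^0(I)$ by $-1$ and $-2$ have no $H^0$ and $H^2$, see
\cite[Ch.~2]{N1}. Hence $I(-1)$ and $I(-2)$ have hypercohomology only in
degree~$1$. By Beilinson's theorem, $I$ is represented by a complex built from
$\CO(-1)$, $\CO$, $\CO(1)$ whose differential strictly increases the twist. The
vanishing just proved says that $\CO(1)$ occurs only in degree $1$, and
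$\CO(-1)$ only in degree $-1$. A term $\CO$ in nonzero degree would split off,
which the restriction to $\ell$ forbids. Thus $I$ has the form
$$
V'\otimes\CO(-1)\xrightarrow{\ a\ }U\otimes\CO\xrightarrow{\ b\ }V\otimes\CO(1).
$$
The hypercohomology of $I|_\ell$ gives an exact sequence
$0\to W\to U\to L\otimes V\to0$. The vanishing of that of $I(-1)|_\ell$ says
that $b_xa_y=-b_ya_x$ identifies $V'$ with $\Lambda\otimes V$. So
$a_xV'+a_yV'$ is a complement to $W$ in $U$. In this decomposition $b_z$
defines $B$ and $i$, and the $W$-component of $a_z$ defines $j$. The equation
$ba=0$ gives the remaining components of $a_z$ and the relation \eqref{adhm}.

In a family, the multiplicities of the three line bundles are perfect complexes
on the base with fibers in a single degree. They are therefore vector bundles,
and the same construction applies.
\epf

\section{The McKay correspondence for $GL(2)$}

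\subsection*{Resolutions of quotient singularities}

Put $S=X/\Gamma$ and let $q:X\to S$ be the projection. A {\em constellation} is
a module of dimension $\bv^0$. A {\em cluster} is a constellation generated by
its invariant vector. Let $\theta\in\Q^d$ and $\theta(\bv^0)=0$. A
constellation is $\theta$-stable (semistable) if $\theta>0$ ($\theta\ge0$) on
its proper nonzero submodules. We call $\theta$ {\em generic} if the two
notions agree.

For generic $\theta$ there is a fine moduli space $Y=Y_\theta$ of stable
constellations, with a projective morphism $\pi:Y\to S$. We normalize the
universal family $\CR=\bigoplus\CR_k\otimes R_k$ by $\CR_0=\CO_Y$ and write
$M_p$ for its fiber at $p\in Y$. By the GIT construction the class
\begin{equation}\label{ample}
\lambda_\theta=\sum\theta^kc_1(\CR_k)
\end{equation}
is ample. We will use the following results of Ishii.

\begin{theorem}[\cite{I1,I2}]\label{ishii}
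$(i)$ For any $\Gamma$ and any generic $\theta$ the map $\pi:Y_\theta\to S$ is
a resolution of singularities, and the functor
$$
\Psi:\D^b(Y_\theta)\to\D^b_\Gamma(X),\qquad \Psi(F)=R\pi_*(\CR\otimes F)
$$
is fully faithful.

\noindent$(ii)$ Let $\Gamma$ be small. If $\theta^k>0$ for all $k\ne0$, then
$Y_\theta$ is the minimal resolution. A resolution has the form $Y_\theta$ if
and only if it is dominated by the maximal resolution, that is, if and only if
its discrepancies are nonpositive.
\end{theorem}

Three comments are needed when $\Gamma$ contains reflections. First, the
reflections generate a normal subgroup $\Gamma_1$, and
$\Gamma'=\Gamma/\Gamma_1$ acts on $X'=X/\Gamma_1\cong\C^2$ as a small linear
group. If $\theta^k>0$ for $k\ne0$, the stable constellations are the clusters.
Pulling back $\Gamma'$-clusters along the flat map $X\to X'$ gives a morphism
$X_\Gamma\to Y_\theta$ over $S$, which is an isomorphism by minimality. So
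$X_\Gamma$ is the moduli space of clusters for every $\Gamma$.

Second, $\pi$ is an isomorphism over $S\setminus0$. Indeed, the stabilizer of a
nonzero point of $X$ is trivial or generated by a reflection. A stable
constellation supported on the orbit of this point is therefore induced from a
nilpotent representation of a cyclic quiver, and there are finitely many of
these. So $\pi$ is finite and birational over $S\setminus0$.

Third, over $S\setminus0$ the bundle $\CR$ is the direct image of an
equivariant Cohen--Macaulay sheaf of rank one on $X\setminus0$. Such a sheaf is
the twist of $\CO$ by a character of $\Gamma$. Tensoring all constellations by
a character changes $\theta$ but not the surface $Y_\theta$. So we may and will
assume that
$$
\CR=q_*\CO\quad\text{over }S\setminus0.
$$
This is automatic for small groups and for clusters.

\subsection*{Compactification}

The dilations of $X$ induce actions of $\C^*$ on $S$, $Y$ and $\CR$. Let $\C^*$
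also dilate a line with coordinate $z$. Remove from $X\times\C$, $S\times\C$
and $Y\times\C$ the fibers over $(0,0)\in S\times\C$ and take the quotient
stacks by $\C^*$. We get
$$
\PP^2\xrightarrow{\ q\ }\oS\xleftarrow{\ \pi\ }\oY.
$$
Here $\oY=Y\sqcup D$ is a smooth proper orbifold and $D=\{z=0\}$. For small
$\Gamma$ we have $D=[\ell/\Gamma]$, and $\oY$ is the compactification used
in~\cite{N2}.

The functor $\Psi$ has a left adjoint
$\Phi(I)=(\CR^\vee\otimes^L_{\C[X]}I)^\Gamma$. Both functors are linear over
$S$ and are given by $\C^*$-equivariant kernels. Hence they extend to an
adjoint pair
$$
\Phi:\D^b_\Gamma(\PP^2)\rightleftarrows\D^b(\oY):\Psi,\qquad
\Phi(U\otimes\CO(m))=(\CR^\vee\otimes U)^\Gamma(mD).
$$
The extended functors commute with restriction to $z=0$, make sense over any
base scheme, and commute with base change. By Theorem~\ref{ishii} the counit
$\Phi\Psi\to\mathrm{id}$ is an isomorphism of kernels, so it remains an
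isomorphism in all these settings. Away from the origin $\Psi=q^*$.

\subsection*{Framed sheaves}

From now on we assume that reflections act trivially on $W$. This is no
restriction for small $\Gamma$. It means that $W\otimes\CO_\ell=q^*\CW$ for a
vector bundle $\CW$ on $D$. A {\em framed sheaf} is a coherent sheaf $F$ on
$\oY$, locally free near $D$, with an isomorphism $F|_D\cong\CW$. For any
complex $F$ on $\oY$ put
$$
\bv(F)=-\chi(\oY,\CR\otimes F(-D))\in K_0(\Gamma).
$$
Let $\CF_\theta(\bv,\bw)$ be the functor of flat families of framed torsion
free sheaves with $\bv(F)=\bv$, up to framed isomorphism.

For a representation $\rho$ put $G(\rho)=\Phi\,\CC(\rho)$. This is a complex of
vector bundles in degrees $-1,0,1$, and $G(\rho)|_D\cong\CW$. Its terms depend
only on the dimension of $\rho$. Therefore
\begin{equation}\label{kappa}
\kappa(\bv,\bw)=\bv-\bv(G(\rho))\in\Z^d
\end{equation}
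is a linear function of $(\bv,\bw)$.

\begin{lemma}\label{torep}
A framed torsion free sheaf $F$ determines a representation $\rho(F)$ of
dimension $(\bv(F),\bw)$ with $\CC(\rho(F))\cong\Psi(F)$. We have
$G(\rho(F))\cong F$ and
$$
\Hom(\rho,\rho(F))=\Hom(G(\rho),F)
$$
for any $\rho$, with framed morphisms corresponding to framed morphisms.
\end{lemma}
\pf
The sheaf $\pi_*(\CR\otimes F)$ is torsion free, the fibers of $\pi$ have
dimension at most one, and $\Psi(F)|_\ell=W\otimes\CO_\ell$. So
Proposition~\ref{monad} applies. The rest follows by adjunction.
\epf

In particular, fixing $\bv(F)$ is the same as fixing the class of $F$ in
$K_0(\oY)$.

\begin{lemma}\label{tosheaf}
If $\Hom(\rho,M_p)=0$ for all $p\in Y$, then $G(\rho)$ is a framed sheaf with
no nonzero subsheaves of finite length.
\end{lemma}
\pf
We have $\CC(M_p)=\Psi(\CO_p)[-1]$. Hence
$$
H^1(G(\rho)|_p)^*=\Hom(G(\rho),\CO_p[-1])=\Hom(\rho,M_p)=0.
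$$
So the second differential of $G(\rho)$ is surjective on $Y$. Near $D$ the
complex is quasi-isomorphic to a vector bundle. It follows that the second
differential is surjective everywhere, and that the first is injective as a map
of sheaves. Thus $G(\rho)$ is a sheaf with a locally free resolution of length
one. On a smooth surface such a sheaf has no subsheaves of finite length.
\epf

\begin{lemma}\label{van}
Let $F$ be a framed torsion free sheaf and let $N$ be a module.

\noindent$(i)$ If $\Hom(N,M_p)=0$ for all $p$, then $\Hom(N,\rho(F))=0$.

\noindent$(ii)$ If $\Hom(M_p,N)=0$ for all $p$, then $\Hom(\rho(F),N)=0$.

\noindent$(iii)$ We have $\Hom(\rho(F),M_p)=0$ for all $p$.
\end{lemma}
\pf
$(i)$ By Lemma~\ref{tosheaf} with $W=0$, the complex $G(N)$ is a torsion sheaf.
So it has no nonzero maps to $F$.

$(ii)$ We argue in the spirit of \cite[\S8]{BKR}. Put
$G'=G(N\otimes\Lambda^{-1})|_Y\otimes\omega_Y$. This is a complex of vector
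bundles in degrees $-1,0,1$ with proper support. Serre duality on $X$ and on
$Y$ gives, for any $E\in\D^b(Y)$,
$$
\Hom(\Psi E,N[-1])=\Hom(N\otimes\Lambda^{-1}[-1],\Psi E[2])^*=\Hom(E,G').
$$
Taking $E=\CO_p[-1]$ we get $H^{-1}(G'|_p)\cong\Hom(M_p,N)=0$. So $G'$ is
quasi-isomorphic to a complex of vector bundles in degrees $0,1$. Being
generically exact, it has cohomology only in degree~$1$. Hence
$\Hom(F|_Y,G')=0$.

$(iii)$ This space is $\Hom(F,\CO_p[-1])=0$.
\epf

The next lemma reduces our theorems to statements about closed points.

\begin{lemma}\label{fam}
Let $\bw\ne0$. Assume that $\rho(F)$ is $\zeta$-stable for all
$F\in\CF_\theta(\bv,\bw)$, and that every $\zeta$-semistable representation of
dimension $(\bv,\bw)$ has this form. Then $\FM_\zeta(\bv,\bw)$ represents
$\CF_\theta(\bv,\bw)$.
\end{lemma}
\pf
The quiver variety is a fine moduli space. By Proposition~\ref{monad}, a flat
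family $F_T$ over a scheme $T$ of finite type gives a family $\rho(F_T)$ of
stable representations, and $G(\rho(F_T))\cong F_T$.

Conversely, let $\rho_T$ be a family of stable representations. The
restrictions of $G(\rho_T)$ to the closed points of $T$ are framed torsion free
sheaves, so $G(\rho_T)$ is a flat family of such sheaves. The unit
$\CC(\rho_T)\to\Psi G(\rho_T)$ is an isomorphism over each closed point, hence
an isomorphism. So the two constructions are inverse to each other.
\epf

\begin{lemma}\label{rankone}
The map $Z\mapsto I_Z$ identifies $Y^{[n]}$ with
$\CF_\theta(\bv(\CO_{\oY})+n\bv^0,\bw^0)$.
\end{lemma}
\pf
We have $\bv(I_Z)=\bv(\CO_{\oY})+n\bv^0$. Any framed torsion free sheaf with
these invariants has the class of $I_Z$ in $K_0(\oY)$, so its determinant is
trivial. Since $H^1(\oY,\CO)=H^1(\PP^2,\CO)^\Gamma=0$, the determinant of a
family of such sheaves comes from the base, and the framing trivializes it.
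Finally, a flat family of torsion free sheaves of rank one embeds into its
determinant with flat cokernel.
\epf

\section{Quiver varieties as moduli of sheaves}

\subsection*{Sheaves of arbitrary rank}

Fix $\bv$. We say that $\zeta$ is {\em adjacent} to $\theta$ if for every
dimension vector $0\ne\bu\le\bv$
$$
\zeta(\bu)>0\ \text{ when }\theta(\bu)\ge0,\qquad
\zeta(\bu)<0\ \text{ when }\theta(\bu)<0.
$$
For example, one can take $\zeta=\theta+(\varepsilon,\dots,\varepsilon)$ with
small $\varepsilon>0$.

\begin{theorem}\label{sheaves}
Let $\Gamma\subset GL(X)$ be finite, let $\theta$ be generic, let $\bw\ne0$,
and let $\zeta$ be adjacent to $\theta$. If $\kappa(\bv,\bw)=0$, then
$\FM_\zeta(\bv,\bw)$ represents the functor $\CF_\theta(\bv,\bw)$. If
$\kappa(\bv,\bw)\ne0$, this functor is empty.
\end{theorem}

We first check stability.

\begin{proposition}\label{stab}
For any framed torsion free sheaf $F$ we have $\theta\ge0$ on the submodules of
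$\rho(F)$, and $\theta<0$ on its nonzero quotient modules.
\end{proposition}
\pf
Suppose that $N$ is a minimal submodule with $\theta(N)<0$. Then $\theta<0$ on
all nonzero quotients of $N$, while $\theta\ge0$ on all submodules of $M_p$. So
$\Hom(N,M_p)=0$ for all $p$, contradicting Lemma~\ref{van}$(i)$.

Suppose that $Q$ is a nonzero quotient module with $\theta(Q)\ge0$, of minimal
dimension. Then $\theta>0$ on the proper nonzero submodules of $Q$. The image
of a nonzero map $M_p\to Q$ has $\theta\le0$, with equality only if the map is
injective. So any such map is an isomorphism. Thus either $Q\cong M_p$ for some
$p$, or $\Hom(M_p,Q)=0$ for all $p$. Both cases contradict Lemma~\ref{van}.
\epf

We can now prove the Theorem.

\pf
If $\CF_\theta(\bv,\bw)$ contains a sheaf $F$, then $G(\rho(F))\cong F$ gives
$\kappa(\bv,\bw)=0$. Moreover, $\rho(F)$ is $\zeta$-stable by
Proposition~\ref{stab}. By Lemma~\ref{fam} it remains to show that, when
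$\kappa(\bv,\bw)=0$, every $\zeta$-semistable $\rho$ comes from a sheaf.

By adjacency, $\theta\ge0$ on the submodules of $\rho$ and $\theta<0$ on its
nonzero quotient modules. In particular $\Hom(\rho,M_p)=0$ for all $p$. By
Lemma~\ref{tosheaf}, $G=G(\rho)$ is a framed sheaf. Its torsion subsheaf $\CT$
is either zero or pure of dimension one, with proper support in $Y$. Let $A$ be
the effective divisor defined by $\CT$, and put $F=G/\CT$.

The projection $G\to F$ gives a framed morphism $\rho\to\rho(F)$. Let $N$ and
$Q$ be its kernel and cokernel. Since $\bv(G)=\bv$, we have
$$
[Q]-[N]=\bv(F)-\bv(G)=\chi(Y,\CR\otimes\CT).
$$
Apply $\theta$ to this equality. The left side gives
$\theta(Q)-\theta(N)\le0$, by Proposition~\ref{stab} and the semistability of
$\rho$. By Riemann--Roch the right side gives
$$
\sum_k\theta^k\bigl(\bv^0_k\,\chi(\CT)+c_1(\CR_k)\cdot A\bigr)
=\lambda_\theta\cdot A.
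$$
The class \eqref{ample} is ample, so $A=0$ and $\CT=0$. Hence $\bv(F)=\bv$, and
$\rho\cong\rho(F)$ by Lemma~\ref{schur}.
\epf

Together with Lemma~\ref{rankone} this gives the following.

\begin{corollary}
Let $\theta$ be generic, let $\bv=\bv(\CO_{\oY})+n\bv^0$, and let $\zeta$ be
adjacent to $\theta$. Then $\FM_\zeta(\bv,\bw^0)\cong Y_\theta^{[n]}$. For
small $\Gamma$ this applies to every resolution of $X/\Gamma$ with nonpositive
discrepancies.
\end{corollary}

For small groups the condition $\kappa=0$ has a simple form. Identify
$K_0(\Gamma)$ with the Grothendieck group of $\D^b_\Gamma(X)$ by
$U\mapsto U\otimes\CO_X$. The class of $\CC(\rho)|_X$ is then the {\em weight}
$$
\mu=\bw-(1-L+\Lambda)\,\bv.
$$

\begin{lemma}\label{weight}
If $\Gamma$ is small, then $\kappa(\bv,\bw)=0$ if and only if
$\mu\in\Psi(K_0(Y))$.
\end{lemma}
\pf
Let $K$ be the cone of $\CC(\rho)\to\Psi G(\rho)$. It vanishes on $\ell$, so
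its cohomology sheaves are modules. By \eqref{kappa} the alternating sum of
their dimension vectors is $\kappa$. The Koszul resolution gives
$$
(1-L+\Lambda)\,\kappa=\Psi\Phi(\mu)-\mu.
$$
The right side vanishes exactly when $\mu\in\Psi(K_0(Y))$. The character of
$1-L+\Lambda$ vanishes only at the identity, so the left side vanishes exactly
when $\kappa=m\bv^0$ for some $m$. In that case $\Phi K=0$ gives
$$
0=\chi(K,\Psi\CO_Y)=m\,\chi(M_p,\Psi\CO_Y)=m\,\chi(\CO_p,\CO_Y)=m.
$$
So $\kappa=0$, as required.
\epf

If $\Gamma\subset SL(X)$, then $\Psi$ is an equivalence \cite{KV,Ku} and the
condition always holds. If $\Gamma$ is small and $Y$ is the space of clusters,
the image of $\Psi$ is generated by the sheaves $R_k\otimes\CO_X$ with $R_k$
special, that is, with $H^1(Y,\CR_k^\vee)=0$, see \cite{IU}. The condition then
says that $\mu$ is a combination of special representations.

\begin{remark}\label{bad}
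Quiver varieties with $\kappa\ne0$ can be of quite a different nature. Let
$\Gamma=\Z/3\Z$ act by scalars, with $R_k$ the character of forms of
degree~$k$. Take $\bv=\bv^0$, $\bw=\bw^0$ and $\zeta$ adjacent to
$\theta=(1,-2,1)$. Write $b_k\in\C^2$ for the pair of arrows starting at the
vertex $k$. The equations are
$$
b_0\wedge b_1=b_2\wedge b_0=0,\qquad b_1\wedge b_2=ij,
$$
and stability means that $i$, $b_1$, $b_2$ are nonzero. So
$\FM_\zeta(\bv^0,\bw^0)$ is the union of $X_\Gamma=\{j=0\}$ and
$\PP^1\times\PP^1=\{b_0=0\}$, which meet along a curve.
\end{remark}

\subsection*{The chamber of $X_\Gamma^{[n]}$}

Now let $Y=X_\Gamma$ be the moduli space of clusters and let $n\ge1$. The
bundle $\CR$ is globally generated and $S$ has rational singularities, so
$H^1(Y,\CR)=0$. The map $\C[X]\to H^0(Y,\CR)$ is an isomorphism away from the
origin and its target is torsion free, so it is an isomorphism. Thus
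$\Psi(\CO_{\oY})=\CO_{\PP^2}$ and $\bv(\CO_{\oY})=0$.

For $Z\in Y^{[n]}$ the complex $\Psi(I_Z)[1]$ is the cone of
$\CO_{\PP^2}\to\Psi(\CO_Z)$. Hence $\rho_Z=\rho(I_Z)$ is given by
\begin{equation}\label{rhoz}
V=H^0(Y,\CR\otimes\CO_Z),\qquad i(1)=1,\qquad j=0.
\end{equation}
This is the representation used in \cite{Ku}. Recall the cone $\bC(n)$ defined
by conditions (a) and (b) of the introduction.

\begin{theorem}\label{hilb}
Let $\Gamma\subset GL(X)$ be finite.

\noindent$(i)$ The representations $\rho_Z$, $Z\in X_\Gamma^{[n]}$, are all
$\zeta$-stable if and only if $\zeta\in\bC(n)$.

\noindent$(ii)$ The cone $\bC(n)$ contains every $\zeta$ such that
\begin{equation}\label{cone}
\zeta(\bv^0)>0,\qquad \zeta^k>(n-1)\,\zeta(\bv^0)\quad\text{for all }k\ne0.
\end{equation}

\noindent$(iii)$ For $\zeta\in\bC(n)$ the map $Z\mapsto\rho_Z$ is an
isomorphism of schemes $X_\Gamma^{[n]}\cong\FM_\zeta(n\bv^0,\bw^0)$.
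\end{theorem}
\pf
$(i)$ The module $V$ in \eqref{rhoz} is an iterated extension of clusters, and
every cluster is a direct summand of $V$ for some $Z$. Since $j=0$, condition
(a) is equivalent to the positivity of $\zeta$ on the nonzero submodules of all
the $\rho_Z$.

Call a module {\em negative} if $\zeta<0$ on its nonzero quotients. This class
is closed under quotients and extensions. For a coherent sheaf $F$ put
$h(F)=H^1(Y,\CR\otimes F)$. The functor $h$ is right exact, kills globally
generated sheaves, and depends only on the restriction of $F$ to a neighborhood
of $\pi^{-1}(0)$. The largest quotient module of $\rho_Z$ is the cokernel of
$\C[X]\to V$, which is $h(I_Z)$. So we must show that all $h(I_Z)$ are negative
if and only if all $h(\CO_C(-n))$ are. If $Z\subset C$, then $I_Z$ surjects
onto $\CO_C(-n)$, and this gives one implication.

Assume now that all $h(\CO_C(-n))$ are negative. Then so are their quotients
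$h(\CO_C(m))$, $m\ge-n$. If $Z$ meets no exceptional curve, then $h(I_Z)=0$.
Otherwise choose an exceptional curve $C_0$ meeting $Z$. By Laufer's criterion
of rationality \cite{La}, there is a sequence of divisors
$$
A_0=0,\qquad A_{t+1}=A_t+C_t,\qquad A_t\cdot C_t\le1,
$$
with $C_t$ irreducible exceptional curves, which ends at the fundamental cycle
$A_f$. Since $-A_f$ is nef, we can continue the sequence $C_t$ periodically and
keep the inequalities.

Filter $I_Z$ by the sheaves $F_t=I_Z\cap\CO(-A_t)$. For large $m$ the sheaf
$I_Z\cap\CO(-mA_f)$ coincides near $\pi^{-1}(0)$ with $\CO(-mA_f)$, which is
globally generated \cite{Ar}. So it is killed by $h$. The quotient
$F_t/F_{t+1}$ is a subsheaf of $\CO_{C_t}(-A_t)$ of colength
$$
n_t=\operatorname{length}\,
\bigl(I_Z+\CO(-A_t)\bigr)\big/\bigl(I_Z+\CO(-A_{t+1})\bigr).
$$
We have $\sum n_t\le n$ and $n_0\ge1$. So $F_0/F_1$ has degree $-n_0\ge-n$, and
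for $t>0$ the degree of $F_t/F_{t+1}$ is at least $-1-(n-1)=-n$. Thus all
$h(F_t/F_{t+1})$ are negative, and hence so is $h(I_Z)$.

$(ii)$ This step follows Kuznetsov's count of dimensions \cite{Ku}. A proper
submodule of a cluster has no invariant vectors, so \eqref{cone} implies (a).
Let $Q$ be a nonzero quotient module of some $\rho_Z$, with dimension vector
$\bq$. Since $1$ maps to zero in $Q$, we have $\bq_0\le n-1$. The module $Q$ is
an iterated extension of $\bq_0$ nonzero quotients of clusters, so
$\bq\le\bq_0\bv^0$. In the case of equality $Q$ would surject onto a cluster,
contradicting Lemma~\ref{van}$(iii)$. Hence
$$
\zeta(Q)=\bq_0\,\zeta(\bv^0)-\zeta(\bq_0\bv^0-\bq)
\le(n-1)\,\zeta(\bv^0)-\min_{k\ne0}\zeta^k<0.
$$
So all $\rho_Z$ are stable, and $\zeta\in\bC(n)$ by $(i)$.

$(iii)$ By Lemmas~\ref{fam} and~\ref{rankone} it suffices to show that a
$\zeta$-semistable $\rho$ of dimension $(n\bv^0,\bw^0)$ is isomorphic to some
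$\rho_Z$. Condition (a) gives $\Hom(\rho,M_p)=0$ for all $p$. So $G=G(\rho)$ is
a framed sheaf with no subsheaves of finite length. Its class in $K_0(\oY)$ is
that of the ideal of $n$ points; in particular $\det G\cong\CO$.

Let $\CT$ be the torsion of $G$ and let $A$ be its divisor. The sheaf $G/\CT$
embeds into its determinant $\CO(-A)\subset\CO$. So it is the ideal of a closed
subscheme $Z'\subset Y$ containing $A$. After multiplication by a scalar this
identification respects the framings. If $\CT=0$, then $Z'$ has length $n$. If
$\CT\ne0$, then $Z'$ contains a curve. In both cases $Z'$ contains a subscheme
$Z$ of length $n$. The composition $G\to I_{Z'}\to I_Z$ gives a framed morphism
$\rho\to\rho_Z$, which is an isomorphism by Lemma~\ref{schur}.
\epf

\begin{remark}
Let $\Gamma\subset SL(X)$ and $n\ge2$. If $C$ corresponds to $R_k$, then
$h(\CO_C(-n))$ has dimension $(n-1)\bv^0-[R_k]$. So $\bC(n)$ equals the cone
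\eqref{cone}, in agreement with \cite{BC}. For other groups it can be larger.
Let $\Z/m\Z$, $m\ge2$, act by scalars. There is one exceptional curve, and
$\CR_k|_C=\CO_C(k)$ for $0\le k<m$. Dually, a quotient of $h(\CO_C(-n))$ is a
chain of subspaces $U_k\subset S^{n-2-k}L$ with $L\cdot U_{k+1}\subset U_k$.
Hence $\bC(n)$ is given by
$$
\zeta^l+\dots+\zeta^{m-1}>0,\qquad q_0\zeta^0+\dots+q_l\zeta^l<0
$$
for all $0\le l<m$ and all integers $n>q_0>\dots>q_l>0$.
\end{remark}

\subsection*{Generalizations: rational singularities}

By Theorem~\ref{ishii}, not every resolution is a moduli space of
constellations. In rank one this restriction disappears if we allow other
quivers. Let $\pi:Y\to S$ be any projective morphism onto an affine variety,
with fibers of dimension at most one and $R\pi_*\CO_Y=\CO_S$. For instance, $Y$
can be any resolution of an affine surface with rational singularities.

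Van den Bergh \cite[\S3.2]{VdB} constructs a globally generated bundle
$\CR=\CO\oplus\CR_1$, with $\det\CR_1$ ample, such that
$\Psi=R\pi_*(\CR\otimes-)$ is an equivalence from $\D^b(Y)$ to the bounded
derived category of finitely generated $\End(\CR)$-modules. Under it, a module
corresponds to a complex $P$ with cohomology in degrees $-1,0$ and with
$H^0(Y,\CH^{-1}(P))=0$. We view $\End(\CR)$ as the algebra of a quiver with
relations on two vertices, and put $\bv^0=(1,\operatorname{rk}\CR_1)$.
Stability of a module $V$ with a vector $i\in V_0$ is defined as in section~2,
with $j=0$.

For $n=1$ the following statement is due to Karmazyn \cite{Ka}. For small
crepant resolutions of threefolds compare Nagao and Nakajima \cite{NN}.

\begin{theorem}
If $\zeta$ satisfies \eqref{cone}, then $Y^{[n]}$ is the moduli scheme of
$\zeta$-semistable pairs $(V,i)$ with $\dim V=n\bv^0$.
\end{theorem}
\pf
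The fibers of $\CR$ are generated by their one-dimensional component at the
vertex $0$, and $\Hom(I_Z,\CO_p[-1])=0$. So the proof of
Theorem~\ref{hilb}$(ii)$ shows that the pairs \eqref{rhoz} are stable.

A semistable pair corresponds to a map $\CO_Y\to P$, where $P$ is supported on
finitely many fibers of $\pi$. No nonzero map $P\to\CO_p$ vanishes on $\CO_Y$,
since $\zeta>0$ on the nonzero submodules of $\Psi(\CO_p)$. Hence
$\CH^0(P)=\CO_{Z'}$ for a closed subscheme $Z'$. If $Z'$ is finite, then
$\chi(\CR\otimes\CH^{-1}(P))$ is a multiple of $\bv^0$. Since $\det\CR_1$ is
ample, $\CH^{-1}(P)$ then has finite support, and so it vanishes. In this case
$Z'$ has length $n$. Thus $Z'$ always contains a subscheme $Z$ of length $n$,
and the pair is isomorphic to $\rho_Z$ by the argument of Lemma~\ref{schur}.

For a family of pairs, the corresponding complex has sheaves as fibers. So it
is a flat family of sheaves, and the map from $\CO$ to it is surjective by
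Nakayama's lemma. This inverts $Z\mapsto\rho_Z$ in families.
\epf

\section{Comparison of the two Hilbert schemes}

We return to $S=X/\Gamma$. Let $X^{\Gamma[n]}$ be the Hilbert scheme of
$\Gamma$-invariant subschemes of $X$ whose algebra of functions has dimension
vector $n\bv^0$. It is open and closed in the fixed locus of $\Gamma$ on
$X^{[n|\Gamma|]}$, so it is smooth. If all $\zeta^k$ are positive,
semistability means that $i(W)$ generates $V$. The ADHM description of the
Hilbert scheme of the plane \cite[Ch.~2]{N1} then gives
$\FM_\zeta(n\bv^0,\bw^0)\cong X^{\Gamma[n]}$. By Theorem~\ref{hilb}, the
varieties $X^{\Gamma[n]}$ and $X_\Gamma^{[n]}$ are therefore related by a
change of stability for every $\Gamma$. The topology, however, need not be
preserved.

\begin{theorem}
Let $n\ge2$. If $X/\Gamma$ is Gorenstein, then $X^{\Gamma[n]}$ and
$X_\Gamma^{[n]}$ are diffeomorphic. Otherwise
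$b_2(X^{\Gamma[n]})>b_2(X_\Gamma^{[n]})$.
\end{theorem}

Let $H_n\subset X^{\Gamma[n]}$ be the component containing the unions of $n$
distinct free orbits. Taking $\Gamma$-invariants gives a morphism
$H_n\to S^{[n]}$. Its composition with the map to the symmetric power $S^{(n)}$
is projective and birational. The following lemma rests on the classical
argument of generic projection from outside the limits of secants.

\begin{lemma}\label{secant}
If $S$ is not Gorenstein, the fiber $E$ of $H_2$ over $2[0]\in S^{(2)}$ has
dimension~$3$.
\end{lemma}
\pf
Embed $S$ into $\C^e$ with $e\ge4$. A subscheme of length two spans a line, and
the direction of this line defines a morphism $\sigma:H_2\to\PP^{e-1}$. Suppose
that $\dim E\le2$. Then the center of a general linear projection
$f:\C^e\to\C^3$ does not meet $\sigma(E)$. By properness there is a
neighborhood $U$ of $0\in S$ such that $\sigma$ avoids the center at all points
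of $H_2$ supported over $U$.

The image of $H_2$ in $S^{[2]}$ is closed. So it contains all pairs of distinct
points, and all subschemes of length two of the smooth surface $S\setminus0$.
Thus $f$ is injective on $U$ and is an immersion on $U\setminus0$. It therefore
maps the analytic germ $(S,0)$ finitely and bijectively onto a hypersurface
germ which is smooth away from the origin. Such a germ is normal, so it is
isomorphic to $(S,0)$. Hence $S$ is Gorenstein, a contradiction.
\epf

We can now prove the Theorem.

\pf
Let $S$ be Gorenstein. In the notation of section~3 this means that
$\Gamma'\subset SL(X')$, see \cite{Wa}. For the reflection group $\Gamma_1$
there are no exceptional curves, so the cones $\bC(m)$ contain all positive
$\zeta$. By Theorem~\ref{hilb}, pullback is an isomorphism
$X'^{[m]}\cong X^{\Gamma_1[m]}$. Take $m=n|\Gamma'|$ and pass to the fixed
points of $\Gamma'$. This identifies $X^{\Gamma[n]}$ with a nonempty open and
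closed subset of $X'^{\Gamma'[n]}$. By \cite{Ku} the latter is diffeomorphic to
$X_\Gamma^{[n]}$, and in particular is connected. This proves the first claim.

Now let $S$ be not Gorenstein, and let $r$ be the number of exceptional curves
on $X_\Gamma$. G\"ottsche's formula \cite[Ch.~6]{N1} gives
$b_2(X_\Gamma^{[n]})=r+1$. Consider the points of $H_n$ that are disjoint
unions of distinct free orbits and one of the following:
\begin{itemize}
\item a cluster lying on a given exceptional curve;
\item the orbit of a nonreduced subscheme of length two, supported at a point
with trivial stabilizer;
\item a point of a given three-dimensional component of the fiber $E$ of
Lemma~\ref{secant}.
\end{itemize}
The closures of these loci are $r+2$ distinct prime divisors, all exceptional
over $S^{(n)}$. By the negativity lemma their classes in $H^2(H_n,\Q)$ are
linearly independent. Hence $b_2(X^{\Gamma[n]})\ge r+2$.
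\epf

\begin{remark}
The combinatorial identity of \cite{Ku} can fail as well. For $\Z/3\Z$ acting
by scalars, the box $(p,q)$ of a Young diagram has colour $p+q\bmod3$. Eight
diagrams with six boxes are uniformly coloured, while there are five ordered
pairs of diagrams with two boxes in total. These numbers are the Euler
characteristics of $X^{\Gamma[2]}$ and $X_\Gamma^{[2]}$.
\end{remark}

\end{document}
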